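\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\alabel{\upshape({\itshape \alph*\,})}
\let\eps=\varepsilon
\let\sm=\smallsetminus
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\edeg}{\eps_{\mathrm{deg}}}
\newcommand{\esym}{\eps_{\mathrm{sym}}}
\newcommand{\eext}{\eps_{\mathrm{ext}}}
\newcommand{\ehom}{\eps_{\mathrm{hom}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ex}{ex}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
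\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A sharp criterion for hypergraph stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Mubayi, and Reiher showed that a blowup-invariant family of $r$-graphs is degree-stable
if it is symmetrized-stable and vertex-extendable. We prove a quantitative form of this theorem
with the best possible exponent, and we do so for all nondegenerate families. If the two
hypotheses hold down to minimum degree $1-\esym$ and $1-\eext$ times the extremal one, then the
conclusion holds down to $1-\min\{\esym,\eext^{3/2}/100\}$ times the extremal degree.
The exponent $3/2$ is optimal for every $r\ge 3$, whereas for graphs the dependence is linear.

We also show that, in the whole range of vertex-extendability, the structure of a hypergraph is
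decided by a random sample of bounded size. This strengthens a criterion of Hou, Liu, and Zhao
and allows exact thresholds to be transferred between families. As an application we obtain a
sharp Andr\'asfai--Erd\H{o}s--S\'os theorem for the $4$-uniform generalized triangle: minimum
degree $(7/512+o(1))n^3$ forces a $4$-graph omitting it to be $4$-partite.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Measuring stability}

Let $r\ge 2$ and let $\cF$ be a family of $r$-uniform hypergraphs, or \emph{$r$-graphs}.
We write $\ex(n,\cF)$ for the largest size of an $n$-vertex $r$-graph that is
\emph{$\cF$-free}, i.e., has no subgraph in~$\cF$, and we put
$\pi(\cF)=\lim_{n\to\infty}\ex(n,\cF)/\binom nr$. Only \emph{nondegenerate} families, those
with $\pi(\cF)>0$, will be considered.

Stability theorems, which go back to Erd\H{o}s and Simonovits~\cite{Si}, compare nearly extremal
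$\cF$-free $r$-graphs with a class $\gH$ of model constructions. The family $\cF$ is
\emph{edge-stable} with respect to $\gH$ if every $\cF$-free $r$-graph with
$\ex(n,\cF)-o(n^r)$ edges can be moved into~$\gH$ by deleting $o(n^r)$ edges.
In the strongest results a large minimum degree forces membership in $\gH$ outright. The
prototype is the theorem of Andr\'asfai, Erd\H{o}s, and S\'os~\cite{AES}, by which an $n$-vertex
triangle-free graph of minimum degree greater than $2n/5$ is bipartite.

We are interested in how far below the extremal degree such statements remain true.
Call an $n$-vertex $r$-graph $\cH$ \emph{$\eps$-dense} if it is $\cF$-free and
\[
	\delta(\cH)\ge (1-\eps)\frac{\pi(\cF)}{(r-1)!}\,n^{r-1}.
\]
The \emph{link} $L_\cH(v)$ of a vertex $v$ consists of the $(r-1)$-sets forming an edge with
$v$, and $\cH$ is \emph{symmetrized} if any two vertices with different links lie in a common
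edge. A class of $r$-graphs is \emph{monotone} if it is closed under isomorphism and under the
deletion of vertices and edges.

\begin{definition}\label{d:constants}
Let $\cF$ be a nondegenerate family and let $\gH$ be a monotone class of $r$-graphs.
We define $\edeg$, $\esym$, and $\eext$, respectively, to be the supremum of those
$\eps\in[0,1]$ for which every sufficiently large $\eps$-dense $r$-graph $\cH$ has the
following property.
\begin{enumerate}[label=\alabel]
	\item $\cH\in\gH$.
	\item If $\cH$ is symmetrized, then $\cH\in\gH$.
	\item If $\cH-v\in\gH$ for some vertex $v$, then $\cH\in\gH$.
\end{enumerate}
Here $\sup\varnothing=0$. The family $\cF$ is \emph{degree-stable} with respect to $\gH$ if
$\edeg>0$, and \emph{vertex-extendable} with respect to $\gH$ if $\eext>0$.
\end{definition}

These two terms are taken from Liu, Mubayi, and Reiher~\cite{LMR}. They speak of subgraphs
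of members of a hereditary class, and such subgraphs form a monotone class. They call $\cF$
\emph{symmetrized-stable} if, for some $\eps>0$, all large symmetrized $\cF$-free $r$-graphs
with at least $(\pi(\cF)/r!-\eps)n^r$ edges are in $\gH$. This implies $\esym>0$.
An $r$-graph is \emph{$\cF$-hom-free} if no member of $\cF$ admits a homomorphism into it, and
$\cF$ is \emph{blowup-invariant} if all $\cF$-free $r$-graphs are $\cF$-hom-free.
The known criteria for degree-stability are as follows.

\begin{theorem}\label{t:known}
Let $\cF$ be nondegenerate and vertex-extendable with respect to a monotone class $\gH$ of
$\cF$-free $r$-graphs. Then $\cF$ is degree-stable with respect to $\gH$ provided that
\begin{enumerate}[label=\alabel]
	\item\label{it:LMR} $\cF$ is blowup-invariant and symmetrized-stable
		{\upshape(Liu, Mubayi, and Reiher \cite[Theorem~1.7]{LMR})}, or
	\item\label{it:HLZ} $\cF$ is edge-stable
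		{\upshape(Hou, Liu, and Zhao \cite[Theorem~1.1]{HLZ})}.
\end{enumerate}
\end{theorem}

Chen and Liu~\cite{CL} carried both parts over to objective functions other than the number of
edges. All these statements are qualitative. In order to treat $\eps$-dense hypergraphs, the
proof of~\ref{it:LMR} needs extendability with an error of order $\eps^{1/2}$, so the bound it
gives on $\edeg$ is quadratic in $\eext$. The proof of~\ref{it:HLZ} uses an error of order at
least $\eps^{1/3}$ and depends, in addition, on the rate of edge-stability. Liu, Ren, and
Wang~\cite{LRW} remark that these methods are unlikely to produce optimal degree thresholds.

\subsection{Main result}\label{ss:main}

We determine, up to a factor depending only on $r$, the best general lower bound on $\edeg$
in terms of $\eext$. No loss at all occurs in $\esym$, and neither blowup-invariance nor
edge-stability is assumed.

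\begin{theorem}[Main result]\label{t:main}
Every nondegenerate family $\cF$ and every monotone class~$\gH$ of $r$-graphs satisfy
\[
	\min\Bigl\{\esym,\ \frac{\eext^{3/2}}{100}\Bigr\}\le \edeg\le \min\{\esym,\ \eext\}.
\]
For $r=2$ the term $\eext^{3/2}/100$ can be replaced by $\eext/2$.
\end{theorem}

In particular, $\cF$ is degree-stable if and only if both $\esym$ and $\eext$ are positive,
which contains Theorem~\ref{t:known}\,\ref{it:LMR}. Whenever $\esym\le\eext^{3/2}/100$ we obtain
the exact threshold $\edeg=\esym$. We should mention that if one only wants $\edeg>0$ for a
symmetrized-stable family, then blowup-invariance can also be circumvented by combining both
parts of Theorem~\ref{t:known} with the removal lemma (cf.~\cite{CL,Liu}).

The exponent $3/2$ cannot be lowered, not even under the hypotheses of
Theorem~\ref{t:known}\,\ref{it:LMR}.

\begin{theorem}\label{t:optimal}
For every $r\ge 3$ there are $c_r,C_r>0$ with the following property. For every sufficiently
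large even $N$ there exist a blowup-invariant nondegenerate family $\cF$ of $r$-graphs and a
monotone class $\gH$ of $\cF$-free $r$-graphs containing all symmetrized $\cF$-free $r$-graphs
such that
\[
	\eext\ge c_rN^{-2}\qquad\text{and}\qquad \edeg\le C_rN^{-3}.
\]
\end{theorem}

\subsection{Further results and applications}\label{ss:further}

\subsubsection{Sampling}
The next statement holds throughout the range of vertex-extendability, even where the
hypergraphs in question are far from extremal.

\begin{theorem}\label{t:sample}
Let $\cF$ be nondegenerate, let $\gH$ be monotone, and let $0\le\eps<\eext$. There are
$\gamma>0$ and $m_0$ such that if $\cH\notin\gH$ is $\eps$-dense and has $n\ge m\ge m_0$
vertices, then at most $e^{-\gamma m}\binom nm$ sets of $m$ vertices induce a member of $\gH$.
\end{theorem}

This strengthens Theorem~\ref{t:known}\,\ref{it:HLZ}. Indeed, fix $m\ge m_0$ with
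$e^{-\gamma m}<1/2$. With probability at least $1/2$, a random $m$-set contains none of
$n^r/(2m^r)$ prescribed edges. So for \emph{every} $\eps<\eext$, a large $\eps$-dense $r$-graph
that can be moved into $\gH$ by deleting that many edges is in $\gH$ already.

Define $\ehom$ in the same way as $\esym$, with ``$\cF$-hom-free'' in place of ``symmetrized''.
Theorem~\ref{t:sample} leads to a lossless reduction to the blowup-invariant setting.

\begin{corollary}\label{c:hom}
If $\cF$ is nondegenerate and $\gH$ is monotone, then $\edeg=\min\{\ehom,\eext\}$.
\end{corollary}

\subsubsection{Generalized triangles}
Let $\Sigma_r$ be the family of $r$-graphs formed by three edges $A,B,C$ with $|B\cap C|=r-1$
and $B\triangle C\subseteq A$, and let $T_r$ be its member on $2r-1$ vertices. An $r$-graph is
$T_r$-hom-free if and only if it is $\Sigma_r$-free. By the work of Sidorenko~\cite{Sid} and
Pikhurko~\cite{Pik} we have $\pi(\Sigma_4)=\pi(T_4)=3/32$, which corresponds to the degree
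$n^3/64$ of the balanced complete $4$-partite $4$-graph. Degree-stability with respect to
$4$-partite $4$-graphs was obtained, with an unspecified constant, for $\Sigma_4$
in~\cite{LMR} and for $T_4$ in~\cite{HLZ}. The optimal threshold is $2n/5$ for $T_2$, and Liu,
Ren, and Wang~\cite{LRW} proved that it is $4n^2/45$ for $T_3$. In both cases the extremal
example is built from a pentagon. In uniformity four it turns out to be a Steiner system.

\begin{theorem}\label{t:T4}
Let $\cH$ be a $4$-graph on $n$ vertices.
\begin{enumerate}[label=\alabel]
	\item\label{it:Sigma} If $\cH$ is $\Sigma_4$-free and $\delta(\cH)>7n^3/512$, then $\cH$ is
		$4$-partite.
	\item\label{it:T} If $\gamma>0$, $n\ge n_0(\gamma)$, $\cH$ is $T_4$-free, and
		$\delta(\cH)\ge(7/512+\gamma)n^3$, then $\cH$ is $4$-partite.
\end{enumerate}
In both parts the constant $7/512$ is optimal.
\end{theorem}

Part~\ref{it:Sigma} needs a symmetrization argument of its own, and part~\ref{it:T} then follows
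from Corollary~\ref{c:hom}.

\subsection*{Organization}
Section~\ref{s:prelim} collects notation and standard tools. Theorems~\ref{t:main}
and~\ref{t:sample} and Corollary~\ref{c:hom} are established in Section~\ref{s:main}.
Section~\ref{s:optimal} contains the construction for Theorem~\ref{t:optimal}, and
Section~\ref{s:T4} is devoted to Theorem~\ref{t:T4}. We close with some open questions.

\section{Preliminaries}\label{s:prelim}

A \emph{weighting} of a finite set $V$ is a vector $x\in\RR_{\ge0}^V$. We write
$|x|=\sum_vx_v$ and $\supp x=\{v\colon x_v>0\}$, and $\Delta$ denotes the simplex of weightings
with $|x|=1$. For an $r$-graph $\cG$ on $V$ put
\[
	\Lambda_\cG(x)=\sum_{E\in\cG}\prod_{v\in E}x_v .
\]
A \emph{blowup} of $\cG$ arises by replacing the vertices with disjoint, possibly empty, classes
and the edges with complete $r$-partite $r$-graphs. If the class of $v$ has size $x_v$, then the
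blowup has $\Lambda_\cG(x)$ edges and the vertices in that class have degree
$\partial_v\Lambda_\cG(x)$. A homomorphism into $\cG$ is also called a \emph{$\cG$-coloring}.
Since $\cG$ is $\cF$-hom-free precisely when all its blowups are $\cF$-free, we have
\begin{equation}\label{e:lag}
	\Lambda_\cG(x)\le \frac{\pi(\cF)}{r!}|x|^r
	\qquad\text{for every weighting $x$ of an $\cF$-hom-free $\cG$.}
\end{equation}
We write $\sigma_j$ for the $j$-th elementary symmetric polynomial. By Maclaurin's inequality,
$\sigma_j(x)\le\binom kj|x|^j/k^j$ whenever $|\supp x|\le k$.

The following is a local version of the weight-shifting argument of Motzkin and
Straus~\cite{MS} and of Frankl and R\"odl~\cite{FR}. It applies, in particular, to $\cC=\Delta$.

\begin{lemma}\label{l:shift}
Let $q$ be a multilinear polynomial on $\RR^V$, let $a\in\RR$, and let $\cC$ be a connected
component of $\{x\in\Delta\colon q(x)\ge a\}$. The maximum of $q$ on $\cC$ is attained at a
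point $x^*$ such that
\begin{enumerate}[label=\alabel]
	\item\label{it:equal} the derivatives $\partial_vq(x^*)$ with $v\in\supp x^*$ are all equal,
	\item\label{it:cover} and any two elements of $\supp x^*$ occur together in a monomial of
		$q$ all of whose variables belong to $\supp x^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\cC$ is compact, we can take a maximizer $x^*$ with minimal support. For distinct
$u,v\in\supp x^*$, moving weight $t$ from $v$ to $u$ changes $q$ by
$t(\partial_uq-\partial_vq)(x^*)-t^2\partial_u\partial_vq(x^*)$. A segment in $\Delta$ that
starts at $x^*$ and along which $q\ge q(x^*)$ stays in $\cC$. So the linear term vanishes. If
\ref{it:cover} failed for $u$ and $v$, then the quadratic term would vanish too, and $t=x^*_v$
would give a maximizer with smaller support.
\end{proof}

Next we record the well-known fact that random subsets inherit minimum degree conditions.

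\begin{lemma}\label{l:inherit}
Let $\cF$ be nondegenerate and $0\le\eps<\zeta\le 1$. There are $\beta>0$ and $k_0$ such that
if $\cH$ is $\eps$-dense and has $n\ge k\ge k_0$ vertices, then a uniformly random $k$-set
induces a $\zeta$-dense $r$-graph with probability at least $1-e^{-\beta k}$.
\end{lemma}

\begin{proof}
Draw the $k$ vertices one at a time and condition on the first one being $v$. The expected
degree of $v$ in the sample is
\[
	d_\cH(v)\binom{k-1}{r-1}\Big/\binom{n-1}{r-1}\ge(1-\eps)\pi(\cF)\binom{k-1}{r-1},
\]
which exceeds $(1-\zeta)\pi(\cF)k^{r-1}/(r-1)!$ by $\Omega(k^{r-1})$. Exchanging one of the other
sampled vertices alters this degree by at most $k^{r-2}$. By Azuma's inequality it is therefore
too small with probability $e^{-\Omega(k)}$. Now use symmetry and a union bound over the $k$
positions.
\end{proof}

Finally, we quote two theorems. The first is the usual supersaturation form of a result of
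Erd\H{o}s~\cite{Er}. The second is the case of $K_5$ in a theorem of Goddard and
Lyle~\cite{GL}; see also Nikiforov~\cite{Ni}.

\begin{theorem}[Erd\H{o}s]\label{t:erdos}
Let $J$ be an $r$-graph on $m$ vertices and let $J'$ be a fixed blowup of $J$. Every $J'$-free
$r$-graph on $n$ vertices contains $o(n^m)$ copies of $J$. \qed
\end{theorem}

\begin{theorem}[Goddard--Lyle]\label{t:GL}
The vertex set of every $K_5$-free graph $G$ on $n$ vertices with $\delta(G)>5n/7$ can be
partitioned into two independent sets and a set inducing a triangle-free graph. \qed
\end{theorem}

\section{Proof of the main result: the best tame subweighting}\label{s:main}

Throughout this section $\cF$ is nondegenerate and $\gH$ is monotone.

\subsection{Reduction to hom-free hypergraphs}
In~\cite{LMR,HLZ} vertex-extendability is applied repeatedly, starting from a subgraph that
covers almost all vertices. If the vertices are added in random order, one may start from a
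subgraph of bounded size instead.

\begin{proof}[Proof of Theorem~\ref{t:sample}]
Fix $\zeta\in(\eps,\eext)$, let $\beta$ be given by Lemma~\ref{l:inherit}, and let $m_0$ be
large. Order $V(\cH)$ uniformly at random and let $\cH_k$ be induced by the first $k$ vertices.
If $\cH_m\in\gH$, then, as $\cH_n\notin\gH$, there is some $k>m$ with $\cH_{k-1}\in\gH$ and
$\cH_k\notin\gH$. Because of $\zeta<\eext$, this $\cH_k$ is not $\zeta$-dense. Hence the
probability that $\cH_m\in\gH$ is at most $\sum_{k>m}e^{-\beta k}\le e^{-\beta m/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:hom}]
Clearly $\edeg\le\min\{\ehom,\eext\}$. For the converse let
$0<\eps<\zeta<\min\{\ehom,\eext\}$, fix a large $m$, and let $\cH$ be $\eps$-dense on $n\gg m$
vertices. Up to isomorphism there are finitely many $m$-vertex $r$-graphs that are not
$\cF$-hom-free. Each of them has a blowup which contains a member of $\cF$ and is thus absent
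from $\cH$. By Theorem~\ref{t:erdos} and Lemma~\ref{l:inherit}, at least half of all $m$-sets
induce $r$-graphs that are $\cF$-hom-free and $\zeta$-dense. These belong to $\gH$, so
Theorem~\ref{t:sample} yields $\cH\in\gH$.
\end{proof}

\subsection{Hom-free hypergraphs}
The upper bound in Theorem~\ref{t:main} is immediate from the definitions. In view of
Corollary~\ref{c:hom}, the lower bounds follow from the next result.

\begin{theorem}\label{t:homfree}
Let $0<\eps<\esym$ and $0<\zeta<\eext$. Suppose that $\eps\le\zeta^{3/2}/100$, or that $r=2$
and $\eps<\zeta/2$. Then every $\cF$-hom-free $\eps$-dense $r$-graph $\cH$ belongs to $\gH$.
\end{theorem}

Like Norin and Yepremyan~\cite{NY}, we symmetrize by moving weights continuously and use an
intermediate value argument. They track the edit distance from $\gH$. We track instead the
optimum of an auxiliary problem, chosen so that its first-order conditions are exactly the degree
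conditions needed for extendability.

Fix $\eps$, $\zeta$, and $\cH$ as in the theorem and set $V=V(\cH)$. For weightings $x$ of $V$
define
\[
	p(x)=\frac{r!}{\pi(\cF)}\Lambda_\cH(x),\qquad d_v(x)=\frac1r\,\partial_vp(x),\qquad
	\Phi(x)=p(x)-(1-\zeta)|x|^r .
\]
Euler's identity gives $p(x)=\sum_vx_vd_v(x)$, and~\eqref{e:lag} gives
\begin{equation}\label{e:pbound}
	p(x)\le|x|^r,\qquad\text{that is,}\qquad\Phi(x)\le\zeta|x|^r .
\end{equation}
Let $x^0\in\Delta$ be the uniform weighting. That $\cH$ is $\eps$-dense means
\begin{equation}\label{e:x0}
	d_v(x^0)\ge1-\eps\qquad\text{for all }v\in V .
\end{equation}
In particular $p(x^0)\ge1-\eps$. Let $\cC$ be the connected component of
$\{x\in\Delta\colon p(x)\ge1-\eps\}$ containing $x^0$. Note that $\Phi\ge\zeta-\eps$ on $\cC$.

Call a set $U\subseteq V$ \emph{tame} if all blowups of $\cH[U]$ belong to $\gH$. Subsets of tame
sets are tame, and our goal is to show that $V$ is tame.

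\begin{claim}\label{cl:sym}
Some $x^*\in\cC$ has tame support.
\end{claim}

\begin{proof}
Apply Lemma~\ref{l:shift} to $p$ and $\cC$, and put $U=\supp x^*$. Then
$d_v(x^*)=p(x^*)\ge1-\eps$ for all $v\in U$, and any two vertices of $U$ lie in an edge of
$\cH[U]$. So the blowup of $\cH[U]$ with class sizes $\lceil kx^*_v\rceil$ is symmetrized, and it
is $(\eps+o(1))$-dense as $k\to\infty$. Since $\eps<\esym$, it belongs to $\gH$ for all large
$k$. Every blowup of $\cH[U]$ is a subgraph of one of these.
\end{proof}

For $x\in\cC$ we now consider
\[
	f(x)=\max\{\Phi(y)\colon 0\le y\le x\text{ and $\supp y$ is tame}\}.
\]
Writing $y_v=\vartheta_vx_v$ exhibits $f$ as the maximum of a polynomial in $(\vartheta,x)$ over
a compact set of vectors $\vartheta$ that does not depend on $x$. Thus $f$ is continuous. By
Claim~\ref{cl:sym},
\begin{equation}\label{e:start}
	f(x^*)\ge\zeta-\eps .
\end{equation}
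We call $y$ \emph{optimal for $x$} if it attains the maximum defining $f(x)$.

\begin{claim}\label{cl:KKT}
If $y\ne0$ is optimal for $x$, then $d_u(y)\le(1-\zeta)|y|^{r-1}$ for every $u\in V$ with
$y_u<x_u$.
\end{claim}

\begin{proof}
We have $\partial_v\Phi(y)=r\bigl(d_v(y)-(1-\zeta)|y|^{r-1}\bigr)$. Positive coordinates of $y$
may be decreased, so
\begin{equation}\label{e:core}
	d_v(y)\ge(1-\zeta)|y|^{r-1}\qquad\text{for all }v\in\supp y .
\end{equation}
Assume that $y_u<x_u$ and $\partial_u\Phi(y)>0$. It suffices to show that
$U=\supp y\cup\{u\}$ is tame, for then a slight increase of $y_u$ contradicts optimality.
We may suppose $u\notin\supp y$.

Fix $t$ and let $k\to\infty$. For $0\le j\le t$ let $\cG_j$ be the blowup of $\cH[U]$ in which
$u$ is replaced by $j$ vertices and each $v\in\supp y$ by $\lceil ky_v\rceil$ vertices. Then
$\cG_0\in\gH$. By~\eqref{e:core} and our assumption on $u$, every $\cG_j$ is
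$(\zeta+o(1))$-dense. Since $\zeta<\eext$, for large $k$ we obtain successively
$\cG_1,\dots,\cG_t\in\gH$. As $t$ was arbitrary, $U$ is tame.
\end{proof}

This is already enough for graphs.

\begin{proof}[Proof of Theorem~\ref{t:homfree} when $r=2$ and $\eps<\zeta/2$]
Suppose that $x\in\cC$ and $f(x)\ge\zeta/4$. Let $y$ be optimal for $x$, and put $w=x-y$ and
$s=|w|$. From $\zeta/4\le\Phi(y)\le\zeta(1-s)^2$ we get $s\le1/2$. Claim~\ref{cl:KKT} says that
$\nabla\Phi(y)\cdot w\le0$, whence
\[
	\zeta/2<\Phi(x)=\Phi(y)+\nabla\Phi(y)\cdot w+\Phi(w)\le f(x)+\zeta s^2\le f(x)+\zeta/4 .
\]
So $f$ never takes the value $\zeta/4$. By~\eqref{e:start} and the connectedness of $\cC$ it
follows that $f(x^0)>\zeta/4$. Now take $x=x^0$ above. For every $v\in\supp w$,
Claim~\ref{cl:KKT} and~\eqref{e:x0} give
\[
	d_v(w)=d_v(x^0)-d_v(y)\ge1-\eps-(1-\zeta)(1-s)=s+\zeta(1-s)-\eps>s .
\]
If $w\ne0$, this yields $p(w)>s^2$, contrary to~\eqref{e:pbound}. Hence $y=x^0$ and $V$ is tame.
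\end{proof}

From now on let $\eps\le\zeta^{3/2}/100$. The exponent $3/2$ enters through the next claim,
which rests on the observation that a nonnegative function with bounded third derivative cannot
bend downwards quickly near a point where it almost vanishes.

\begin{claim}\label{cl:slope}
Let $x\in\cC$ satisfy $f(x)\ge\zeta-3\eps$, let $y\ne x$ be optimal for $x$, and put $s=|x-y|$
and $z=(x-y)/s$. Then the polynomial
\[
	Q(t)=(1-s+t)^r-p(y+tz)
\]
satisfies $Q'(t)\ge r\zeta/2$ for all $t\in[0,s]$.
\end{claim}

\begin{proof}
By~\eqref{e:pbound} we have $Q(t)\ge0$ for $t\ge0$. Moreover,
\begin{equation}\label{e:PhiQ}
	f(x)=\Phi(y)=\zeta(1-s)^r-Q(0).
\end{equation}
Hence $Q(0)\le3\eps$ and $(1-s)^r\ge1-3\eps/\zeta\ge1-0.03\sqrt\zeta$. As
$(1-s)^r\le1/(1+rs)$, the latter implies $rs\le0.03\sqrt\zeta/0.97\le\sqrt\zeta/32$. Setting
$t_0=\sqrt\zeta/(4r)$ we thus have
\[
	s\le t_0/8\qquad\text{and}\qquad Q(0)\le0.12\,r\zeta t_0 .
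\]
Claim~\ref{cl:KKT} applies to every vertex in $\supp z$ and gives
\[
	Q'(0)=r\Bigl((1-s)^{r-1}-\sum_vz_vd_v(y)\Bigr)\ge r\zeta(1-s)^{r-1}\ge0.97\,r\zeta .
\]

Let $g(t)$ be either $(1-s+t)^r$ or $p(y+tz)$. In both cases $g$ has nonnegative coefficients and
$g(t)\le e^{rt}$ for $t\ge0$. For $t\in[0,1/r]$, expanding $g$ at $t$ shows
\[
	0\le\frac{g'''(t)}{6}\Bigl(\frac3r\Bigr)^3\le g\Bigl(t+\frac3r\Bigr)\le e^4 ,
\]
so that $0\le g'''(t)\le16r^3$. Therefore $|Q'''|\le16r^3=r\zeta/t_0^2$ on $[0,t_0]$. Taylor's
theorem now gives
\[
	0\le Q(t_0)\le Q(0)+Q'(0)t_0+\tfrac12Q''(0)t_0^2+\tfrac16r\zeta t_0 ,
\]
and consequently $Q''(0)t_0\ge-2Q'(0)-r\zeta$. For $0\le t\le t_0/8$ we conclude that
\[
	Q'(t)\ge Q'(0)-\frac{2Q'(0)+r\zeta}{8}-\frac{r\zeta}{128}
	\ge\Bigl(\frac34\cdot0.97-\frac{17}{128}\Bigr)r\zeta\ge\frac{r\zeta}2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:homfree} when $\eps\le\zeta^{3/2}/100$]
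We first show that, for $x\in\cC$,
\begin{equation}\label{e:gap}
	f(x)\ge\zeta-3\eps\quad\text{implies}\quad f(x)\ge\zeta-2\eps .
\end{equation}
Let $y$ be optimal for $x$. If $y=x$, then $f(x)=\Phi(x)\ge\zeta-\eps$. Otherwise
Claim~\ref{cl:slope} gives $\eps\ge1-p(x)=Q(s)\ge Q(0)+r\zeta s/2$, and~\eqref{e:PhiQ} yields
$f(x)\ge\zeta-r\zeta s-Q(0)\ge\zeta-2\eps$.

Since $f$ is continuous and $\cC$ is connected, \eqref{e:start} and~\eqref{e:gap} imply
$f(x^0)\ge\zeta-2\eps$. Let $y$ be optimal for $x^0$. If $y\ne x^0$, then Claim~\ref{cl:slope}
and~\eqref{e:x0} lead to
\[
	\frac{r\zeta}2\le Q'(s)=r\Bigl(1-\sum_vz_vd_v(x^0)\Bigr)\le r\eps ,
\]
which is false. So $y=x^0$ and $V$ is tame. This completes the proofs of
Theorems~\ref{t:homfree} and~\ref{t:main}.
\end{proof}

\section{Optimality of the exponent}\label{s:optimal}

In this section we prove Theorem~\ref{t:optimal}. Fix $r\ge3$. We work with a hierarchy
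$n^{-1}\ll N^{-1}\ll\eta\ll r^{-1}$, where $N$ is even, and all constants implicit in $O(\cdot)$
and $\Omega(\cdot)$ depend on $r$ only. Put $\tau=1/N$ and $M=N-2$.

\subsection{The construction}
Let $\Gamma\subseteq[N]^2$ consist of the \emph{ordinary cells} in $[M]^2$ and the \emph{special
cells}
\[
	(M+1,j),\ (j,M+1)\ \text{ for odd }j\le M,\qquad
	(M+2,j),\ (j,M+2)\ \text{ for even }j\le M .
\]
Thus each of the first $M$ rows and columns contains one special cell, and no column meets both
of the last two rows. The $r$-graph $\cP$ has the vertex set
$\Gamma\cup\{\sA,\sB,\sC,\sD_1,\dots,\sD_{r-3}\}$. Its edges are the unions of
$\{\sD_1,\dots,\sD_{r-3}\}$ with a triple consisting of
\begin{itemize}
	\item $\sA$ and two cells in different columns,
	\item $\sB$ and two cells in different rows,
	\item $\sC$ and two distinct cells, or
	\item $\sC$, one of $\sA$ and $\sB$, and a cell.
\end{itemize}
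Let $\cF$ be the family of all $r$-graphs that are not $\cP$-colorable. The $\cF$-free $r$-graphs
are exactly the $\cP$-colorable ones. So $\cF$ is blowup-invariant and $\pi(\cF)=r!\lambda$,
where $\lambda$ is the maximum of $\Lambda=\Lambda_\cP$ on $\Delta$. Let $\gH$ be the monotone
class of $r$-graphs having a $\cP$-coloring that avoids $\sA$ or avoids $\sB$.

Every symmetrized $\cF$-free $r$-graph belongs to $\gH$. To see this, take a $\cP$-coloring,
choose one representative from each class of vertices with equal links, and give every vertex the
color of its representative. The result is again a $\cP$-coloring. It cannot use both $\sA$ and
$\sB$, because any two representatives lie in a common edge, while $\sA$ and $\sB$ do not.

Given a weighting $w\in\Delta$ of $\cP$, let $a,b,c,y_i$ be the weights of
$\sA,\sB,\sC,\sD_i$, and put $h=a+b$ and $Y=\prod_iy_i$. Let $x$ be the total weight of the cells
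and write the weight of the cell $(i,j)$ as $xz_{ij}$, where $\sum z_{ij}=1$. Denote the row sums
of $z$ by $\rho_i$ and its column sums by $\kappa_j$, and set
\[
	K=\sum_j\kappa_j^2,\qquad R=\sum_i\rho_i^2,\qquad S=\sum_{i,j}z_{ij}^2,\qquad
	g_{ij}=a\kappa_j+b\rho_i+cz_{ij}.
\]
Then
\[
	\Lambda(w)=Y\Bigl(\frac{x^2}2\bigl(a(1-K)+b(1-R)+c(1-S)\bigr)+xhc\Bigr),
\]
and the derivative with respect to the weight of a cell is
\begin{equation}\label{e:cell}
	\partial_{(i,j)}\Lambda(w)=Y\bigl(x(h+c-g_{ij})+hc\bigr).
\end{equation}
We compare $\Lambda$ with the polynomial
\[
	\Lambda_0=Y\Bigl(\frac{x^2}2\bigl(h(1-\tau)+c(1-\tau^2)\bigr)+xhc\Bigr)
\]
in the variables $x,h,c,y_1,\dots,y_{r-3}$. Let $\lambda_0$ be its maximum on their simplex.
We have
\begin{equation}\label{e:diff}
	\Lambda_0-\Lambda=\frac{Yx^2}2\bigl(a(K-\tau)+b(R-\tau)+c(S-\tau^2)\bigr).
\end{equation}
All three summands are nonnegative by the Cauchy--Schwarz inequality, so $\lambda\le\lambda_0$.
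As $\tau\to0$, the polynomial $\Lambda_0$ tends uniformly to $Y(x^2(h+c)/2+xhc)$. At a maximizer
of this limit, $Y$, $x$, and $h+c$ are positive and $h=c$. By compactness,
\begin{equation}\label{e:macro}
	\Lambda_0\ge\lambda_0-\tau\quad\text{implies}\quad x,h,c,y_1,\dots,y_{r-3}=\Omega(1).
\end{equation}

\subsection{Two estimates}
First we show that $\sA$ and $\sB$ can be used together at a cost of order $\tau^3$.

\begin{claim}\label{cl:saddle}
There is a weighting $w^*\in\Delta$ with $a=b>0$ at which every partial derivative of $\Lambda$
is at least $r\lambda_0-O(\tau^3)$. In particular, $\lambda\ge\lambda_0-O(\tau^3)$.
\end{claim}

\begin{proof}
Let $x,h,c,y_i$ maximize $\Lambda_0$. By~\eqref{e:macro} this point is interior, so all partial
derivatives of $\Lambda_0$ equal $r\lambda_0$ there. Put $a=b=h/2$ and
\[
	m_1=\tau-\frac{2c}h\tau^2,\qquad m_0=\frac{1-2m_1}M=\tau+O(\tau^3).
\]
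Let $z$ take the value $z_1=2m_1/M=2\tau^2+O(\tau^3)$ on special cells and the value
$z_0=(m_0-z_1)/M=\tau^2+O(\tau^3)$ on ordinary cells. The first $M$ rows and columns then have sum
$m_0$ and the last two have sum $m_1$. Hence $K=R=\tau+O(\tau^3)$ and $S=\tau^2+O(\tau^3)$, which
settles the derivatives with respect to $\sA$, $\sB$, $\sC$, and the $\sD_i$. For ordinary and
special cells, respectively, $g_{ij}$ equals
\[
	hm_0+cz_0\qquad\text{and}\qquad \frac h2(m_0+m_1)+cz_1 .
\]
Both values are $h\tau+c\tau^2+O(\tau^3)$, so by~\eqref{e:cell} we have
$\partial_{(i,j)}\Lambda(w^*)=\partial\Lambda_0/\partial x+O(\tau^3)$. The last assertion follows
from Euler's identity.
\end{proof}

On the other hand, using $\sA$ or $\sB$ on a single vertex only will cost $\Omega(\tau^2)$.
Put $\theta=r\lambda-\eta\tau^2$.

\begin{claim}\label{cl:mixed}
Let $\cH$ be an $n$-vertex $r$-graph with $\delta(\cH)\ge\theta n^{r-1}$ and let $\varphi$ be a
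$\cP$-coloring of $\cH$ using both $\sA$ and $\sB$. Then
\begin{enumerate}[label=\alabel]
	\item\label{it:twice} $\varphi$ uses each of $\sA$ and $\sB$ at least twice,
	\item\label{it:notin} and $\cH\notin\gH$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $w_q=|\varphi^{-1}(q)|/n$ for $q\in V(\cP)$. By symmetry we may assume $a\ge b$. Every
color $q$ that is used satisfies $\partial_q\Lambda(w)\ge\theta$. So in
\begin{equation}\label{e:euler}
	\sum_qw_q\bigl(\partial_q\Lambda(w)-\theta\bigr)=r\Lambda(w)-\theta\le\eta\tau^2
\end{equation}
all summands are nonnegative. In particular
$\Lambda(w)\ge\theta/r\ge\lambda_0-2\eta\tau^2$, and~\eqref{e:macro} gives
$x,a,c,Y=\Omega(1)$. From~\eqref{e:diff} and~\eqref{e:euler} we infer
\begin{equation}\label{e:KS}
	K=\tau+O(\eta\tau^2),\qquad S=\tau^2+O(\eta\tau^2),\qquad
	\partial_\sA\Lambda(w)=\theta+O(\eta\tau^2).
\end{equation}
Since $\sB$ is used,
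$Yx^2(R-K)/2=\partial_\sA\Lambda(w)-\partial_\sB\Lambda(w)\le O(\eta\tau^2)$. Thus
$\sum_i(\rho_i-\tau)^2=R-\tau$ and $\sum_j(\kappa_j-\tau)^2=K-\tau$ are both $O(\eta\tau^2)$, and
all row and column sums are at least $0.9\tau$.

For~\ref{it:twice} it suffices to refute $b=1/n$. Let $g$ be the maximum of $g_{ij}$ over the
cells that are used. By~\eqref{e:cell} every cell satisfies
$\partial_{(i,j)}\Lambda(w)-\theta\ge Yx(g-g_{ij})$, so~\eqref{e:euler} yields
$\sum z_{ij}(g-g_{ij})=O(\eta\tau^2)$. If $b=1/n$, this means
\[
	g=aK+bR+cS+O(\eta\tau^2)=a\tau+c\tau^2+O(\eta\tau^2).
\]
Now sum the inequality $g\ge a\kappa_j+cz_{ij}$ over a heaviest cell of each column. As no column
meets both of the last two rows, we get
\[
	Ng\ge a+c\sum_j\max_iz_{ij}\ge a+c(\rho_{M+1}+\rho_{M+2})\ge a+1.8c\tau .
\]
This contradicts $Ng=a+c\tau+O(\eta\tau)$.

For~\ref{it:notin} assume that $\psi$ is a $\cP$-coloring of $\cH$ avoiding $\sA$ or $\sB$. Let
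$\widehat\cH\supseteq\cH$ be the blowup of $\cP$ whose classes are the color classes of $\psi$,
and let $\widehat w\in\Delta$ record their relative sizes. Then
$\Lambda(\widehat w)\ge\theta/r\ge\lambda-\eta\tau^2$, so~\eqref{e:macro} applies to $\widehat w$
as well. Scaling $\widehat w$ by $1-t$ and adding weight $t$ at a vertex $q$ shows
\[
	(1-t)^r\Lambda(\widehat w)+t(1-t)^{r-1}\partial_q\Lambda(\widehat w)\le\lambda .
\]
The choice $t=\eta^{1/2}\tau$ gives
\begin{equation}\label{e:maxdeg}
	d_{\widehat\cH}(v)\le\bigl(\theta+O(\eta^{1/2}\tau)\bigr)n^{r-1}
	\qquad\text{for all }v\in V(\cH).
\end{equation}

Pick a vertex $v$ with $\varphi(v)=\sB$. Suppose first that $\psi(u)=\psi(v)$ for some $u$ with
$\varphi(u)=\sA$. Counting according to $\varphi$ and using~\eqref{e:KS} and $R\ge\tau$ we find
\begin{align*}
	\frac{|L_\cH(u)\cap L_\cH(v)|}{n^{r-1}}
	&\le Y\Bigl(\frac{x^2}2(1-K-R+S)+xc\Bigr)\\
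	&=\partial_\sA\Lambda(w)-\frac{Yx^2}2(R-S)\le\theta-\Omega(\tau).
\end{align*}
The link of $v$ in $\widehat\cH$ contains $L_\cH(u)\cup L_\cH(v)$ and therefore has size at least
$(\theta+\Omega(\tau))n^{r-1}$, contrary to~\eqref{e:maxdeg}.

So $\psi(u)\ne\psi(v)$ holds for all $an=\Omega(n)$ vertices $u$ with $\varphi(u)=\sA$. Let
$\sA'\in\{\sA,\sB\}$ be the color used by $\psi$. By~\eqref{e:macro}, each of $\sA'$, $\sC$,
$\sD_i$, and the set of all cells receives $\Omega(n)$ vertices under $\psi$. It follows that any
two vertices with different $\psi$-colors lie in $\Omega(n^{r-2})$ edges of $\widehat\cH$: use the
third type of triple if both colors are cells, and the fourth type otherwise. But no edge of
$\cH$ contains $v$ and a vertex of $\varphi^{-1}(\sA)$. Hence
$d_{\widehat\cH}(v)\ge d_\cH(v)+\Omega(n^{r-1})$, which again contradicts~\eqref{e:maxdeg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:optimal}]
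Here $\eps$-dense means $\cP$-colorable with minimum degree at least $(1-\eps)r\lambda n^{r-1}$,
and $\lambda=\Omega(1)$. By Claim~\ref{cl:saddle}, large blowups of $\cP$ with proportions close
to $w^*$ have minimum degree at least $(r\lambda-O(\tau^3))n^{r-1}\ge\theta n^{r-1}$. By
Claim~\ref{cl:mixed}\,\ref{it:notin} they are not in $\gH$. Thus $\edeg=O(\tau^3)$.

Now let $\cH$ have a $\cP$-coloring $\varphi$, and suppose that
$\delta(\cH)\ge(r\lambda-\eta\tau^2/2)n^{r-1}$ and $\cH-v\in\gH$. If $\varphi$ used both $\sA$ and
$\sB$, then by Claim~\ref{cl:mixed}\,\ref{it:twice} so would its restriction to $\cH-v$. As
$\delta(\cH-v)\ge\theta n^{r-1}$, this would contradict Claim~\ref{cl:mixed}\,\ref{it:notin}.
So $\cH\in\gH$, and $\eext\ge\eta\tau^2/(2r\lambda)$. Since $\eta$ depends on $r$ only, the
theorem follows.
\end{proof}

\section{Application: the generalized triangle}\label{s:T4}

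In this section we prove Theorem~\ref{t:T4}, beginning with the example. The fourteen affine
planes of $\mathbb F_2^3$ form a $4$-graph on eight vertices in which every triple lies in exactly
one edge and every vertex in seven edges. Its balanced blowup on $n$ vertices has minimum degree
$7n^3/512$. If two edges of the blowup share three vertices, then their remaining vertices are in
the same class and hence in no common edge. So the blowup is $\Sigma_4$-free. It is not
$4$-partite, since vertices from different classes lie in a common edge.

For the upper bound we follow the overall plan of~\cite{LRW}: we bound the clique number of the
\emph{shadow graph}, whose edges are the pairs covered by an edge of $\cH$, and then use the
structure of dense graphs. In uniformity four the degrees of the vertices of a large clique do
not suffice by themselves for the first step. We therefore symmetrize a linear combination of
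these degrees and the total number of edges. This reduces the problem to the following
inequality, whose proof borrows the device of summing partial derivatives from the study of
Lagrangians of partial Steiner systems (see~\cite{Sid,LMR}).

\begin{lemma}\label{l:steiner}
Let $m\in\{5,6,7\}$ and $\mu=7m-32$. If $\cG$ is a $4$-graph on at most $m$ vertices in which no
two edges share three vertices, then
$4\mu\Lambda_\cG(x)+\sigma_3(x)\le(\mu+4)/64$ for all $x\in\Delta$.
\end{lemma}

\begin{proof}
Put $q=4\mu\Lambda_\cG+\sigma_3$, let $x$ be a maximizer as in Lemma~\ref{l:shift}, and delete
the vertices outside $\supp x$. Let $k$ vertices remain.

If $k\le5$, then there is at most one edge. We may regard $x$ as a weighting of five vertices,
the first four of which contain this edge if it exists. With $t=x_5$, Maclaurin's inequality and
$\mu\ge3$ give
\begin{align*}
	64q(x)&\le\mu(1-t)^4+4(1-t)^3+24t(1-t)^2\\
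	&=(\mu-3)(1-t)^4+7-t^2(18-8t-3t^2)\le\mu+4 .
\end{align*}

Now let $k\in\{6,7\}$, and let $W$ be the sum of the monomials $x_ux_vx_w$ over all triples
covered by an edge. Each such triple is covered once, so $\sum_v\partial_v\Lambda_\cG=W$.
All $k$ partial derivatives of $q$ at $x$ equal $16\mu\Lambda_\cG(x)+3\sigma_3(x)=4q(x)-\sigma_3(x)$.
Summing them we obtain $k(4q-\sigma_3)=4\mu W+(k-2)\sigma_2$ at $x$, and Maclaurin's inequality
yields
\begin{equation}\label{e:qW}
	q(x)\le\frac1{k^3}\binom k3+\frac\mu kW(x).
\end{equation}

If $k=6$, then $\mu\ge10$. The complements of the edges are disjoint pairs. Extend them to a
perfect matching whose pairs have weights $s_1,s_2,s_3$. Every covered triple contains one of
these pairs, so $W(x)\le\sum_is_i^2(1-s_i)/4\le1/16$. By~\eqref{e:qW},
$q(x)\le5/54+\mu/96<(\mu+4)/64$.

If $k=7$, then $\mu=17$. We claim that $W\le5/54$ on $\Delta$. Consider a maximizer of $W$ as in
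Lemma~\ref{l:shift}. If it has at most six positive coordinates, then $W\le\sigma_3\le5/54$.
Otherwise all seven partial derivatives equal $3W$ there. Every pair lies in at most two edges and
hence in at most four covered triples, so $21W\le4\sigma_2\le12/7$ and $W\le4/49<5/54$.
Now~\eqref{e:qW} gives $q(x)\le5/49+85/378<0.327<21/64$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:T4}\,\ref{it:Sigma}]
Let $G$ be the shadow graph of $\cH$.

\begin{claim}\label{cl:K5}
The graph $G$ is $K_5$-free.
\end{claim}

\begin{proof}
Suppose that a largest clique $Z$ of $G$ has $m\ge5$ vertices. Since $\cH$ is $\Sigma_4$-free,
adjacent vertices of $G$ have disjoint links. Put $\mu=7m-32$ if $m\le7$ and $\mu=0$ otherwise,
and consider the multilinear polynomial
\[
	q=4\mu\Lambda_\cH+\sum_{u\in Z}\partial_u\Lambda_\cH .
\]
Its value at the uniform weighting is at least $(\mu+m)\delta(\cH)/n^3$. By Lemma~\ref{l:shift}
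it attains its maximum on $\Delta$ at a point $x$ whose support $U$ is a clique of $G$. So
$|U|\le m$ and no two edges of $\cH[U]$ share three vertices. The links of the vertices in $Z$
are disjoint, whence $q(x)\le4\mu\Lambda_{\cH[U]}(x)+\sigma_3(x)$. For $m\le7$,
Lemma~\ref{l:steiner} now gives
\[
	\frac{\delta(\cH)}{n^3}\le\frac{\mu+4}{64(\mu+m)}=\frac{7(m-4)}{64\cdot8(m-4)}=\frac7{512},
\]
and for $m\ge8$ we get $\delta(\cH)/n^3\le\binom m3/m^4\le\binom83/8^4=7/512$. Both contradict our
hypothesis.
\end{proof}

The link of a vertex $v$ consists of triangles in the $K_4$-free graph induced by its
neighborhood. By Lemma~\ref{l:shift} there are at most $d_G(v)^3/27$ of these. Thus
$\delta(G)^3>189n^3/512>(5n/7)^3$, and Theorem~\ref{t:GL} provides a partition
$V(G)=A\cup B\cup X$ with $A$ and $B$ independent and $G[X]$ triangle-free. Every edge of $\cH$
consists of a vertex of $A$, a vertex of $B$, and an edge of $G[X]$. If $G[X]$ is bipartite we
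are done, so assume that it is not.

Write $|X|=\nu=sn$, let $\kappa\nu$ be the minimum degree of $G[X]$, and let $\xi\nu^2$ be its
number of edges. Looking at a vertex of minimum degree in $G[X]$ and at a vertex in the larger of
$A$ and $B$ we obtain
\begin{equation}\label{e:two}
	\kappa s(1-s)^2>\frac7{128}\qquad\text{and}\qquad\xi s^2(1-s)>\frac7{256}.
\end{equation}
Let $C$ be a shortest odd cycle in $G[X]$. Every vertex of $X$ has at most two neighbors on $C$,
so $\kappa\le2/|C|\le2/5$. Mantel's theorem gives $\xi\le1/4$. Now the second inequality
in~\eqref{e:two} forces $s>0.44$, and then the first forces $s<0.45$. Substituting these bounds
back into~\eqref{e:two} shows
\[
	\kappa>0.39\qquad\text{and}\qquad\xi>0.245 .
\]
In particular $|C|=5$. At least $(5\kappa-1)\nu\ge0.95\nu$ vertices of $X$ have two neighbors on
$C$, and each of them lies on a pentagon in $G[X]$. The degrees in $G[X]$ along any pentagon sum to
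at most $2\nu$, so each of these vertices has degree at most $(2-4\kappa)\nu\le0.44\nu$. Hence
$2\xi\le0.95\cdot0.44+0.05=0.468$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:T4}\,\ref{it:T}]
Let $\cF=\{T_4\}$ and let $\gH$ be the class of $4$-partite $4$-graphs. Then $\eps$-dense means
$T_4$-free with minimum degree at least $(1-\eps)n^3/64$, and part~\ref{it:Sigma} gives
$\ehom\ge1/8$. By Corollary~\ref{c:hom} it suffices to prove $\eext\ge1/5$.

So let $\gamma'>0$, let $n$ be large, let $\cH$ be $T_4$-free with
$\delta=\delta(\cH)\ge(1/80+\gamma')n^3$, and suppose that $\cH-v$ is $4$-partite with classes
$V_1,\dots,V_4$. These classes are nonempty. If an edge $E$ contains two vertices $u$ and $u'$,
then every triple in $L_\cH(u)\cap L_\cH(u')$ meets $E\sm\{u,u'\}$, and so
\begin{equation}\label{e:links}
	|L_\cH(u)\cap L_\cH(u')|\le n^2 .
\end{equation}
Let $\cK_i$ be the set of triples with one vertex in each $V_j$, $j\ne i$. Then
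$\sum_i|\cK_i|\le n^3/16$, and every $u\in V_i$ satisfies $|L_\cH(u)\cap\cK_i|\ge\delta-n^2$.

If an edge had two vertices in some $V_i$, then~\eqref{e:links} would give
$|\cK_i|\ge2\delta-3n^2$ and hence $n^3/16\ge5\delta-6n^2$, which is false. In particular
$L_\cH(v)\subseteq\bigcup_i\cK_i$. If $v$ lies in a common edge with a vertex of $V_i$,
then~\eqref{e:links} gives $|L_\cH(v)\cap\cK_i|\le|\cK_i|-\delta+2n^2$. This cannot happen for all
four indices, as it would imply $5\delta\le n^3/16+8n^2$. So $v$ can be added to one of the
classes, and $\cH$ is $4$-partite.
\end{proof}

\section{Concluding remarks}

$\bullet$ We did not try to optimize the constant $1/100$ in Theorem~\ref{t:main}. For graphs,
the best factor in place of $1/2$ is at most $3/5$. Indeed, for triangle-free versus bipartite
graphs we have $\esym=1$ and, by~\cite{AES}, $\edeg=1/5$. Moreover $\eext\ge1/3$: if $G-v$ is
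bipartite and $v$ has neighbors $a$ and $b$ on different sides, then the neighborhoods of $v$,
$a$, and $b$ are disjoint outside $v$. It would be interesting to know the optimal factor.

$\bullet$ The families in Theorem~\ref{t:optimal} are infinite. We do not know whether the
exponent $3/2$ remains optimal when a single $r$-graph is forbidden.

$\bullet$ For $T_4$ the extremal example is symmetrized, so $\edeg=\esym=1/8$. This example is not
\emph{cancellative}: it has edges $A$ and $B\ne C$ with $B\triangle C\subseteq A$. Cancellative
$4$-graphs are $\Sigma_4$-free, so their threshold for being $4$-partite is at most $7n^3/512$. It
is at least $n^3/80$, as one sees by adding to each edge of a blown-up pentagon with classes of
size $n/10$ one vertex from each of two further classes of size $n/4$, in all possible ways. The
exact value remains open.

\end{document}
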